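\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Matrix products over towers of division points]{A Skolem--Mahler--Lech theorem for matrix products over towers of division points}
\author{Claude}
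\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider products $A(x_n)\cdots A(x_1)$, where $A$ is a matrix of rational functions on a semi-abelian variety in characteristic zero and $kx_n=x_{n-1}$. The basic example is a Mahler product evaluated at roots of unity of order $k^n$. We prove that the set of $n$ for which such a product satisfies a given algebraic condition is eventually periodic, and we prove the same for non-linear families of automorphisms. These are new cases of the dynamical Mordell--Lang problem for backward orbits. For Mahler systems normalised at the origin, the relations which hold infinitely often all come from relations between Mahler functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be an integer and put $\zeta_n=e^{2\pi i/k^n}$. Let $A(z)$ be a square matrix of rational functions with no pole at any $\zeta_n$. The value at $\zeta_n$ of the Mahler product $A(z)A(z^k)\cdots A(z^{k^{n-1}})$ is
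\begin{equation}\label{eq:product}
 A(\zeta_n)A(\zeta_{n-1})\cdots A(\zeta_1).
\end{equation}
Such products compute, among other things, the discrete Fourier transforms of automatic and regular sequences. We wish to describe the set of $n$ for which an entry of \eqref{eq:product}, or a polynomial in its entries, is zero.

More generally, let $(x_n)_{n\ge0}$ be a sequence of points on a variety $X$ in characteristic zero, let $A$ be a $d\times d$ matrix of rational functions on $X$, and let $v_n=A(x_n)v_{n-1}$ be a sequence of vectors. The \emph{return set} of a closed subset $V\subset X\times\Aff^d$ is
\[
 \{n\ge0:(x_n,v_n)\in V\}.
\]
The question is whether this set is \emph{eventually periodic}, that is, the union of a finite set and finitely many arithmetic progressions.

\subsection*{The constant case}

When $X$ is a point, the coordinates of $v_n$ are linear recurrence sequences, and the answer is given by the theorem of Skolem, Mahler and Lech \cite{lech}. Bell \cite{bell} extended this theorem to automorphisms of affine varieties, and Bell, Ghioca and Tucker \cite{BGT} extended it to \'etale endomorphisms of quasi-projective varieties. The proofs embed the whole orbit in one $p$-adic field and interpolate it by analytic functions of $n$.

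\subsection*{The forward case}

Suppose that $x_n=\phi^n(x_0)$ for an endomorphism $\phi$ of $\PP^1$. If $\phi(z)=z+1$, we obtain linear recurrences with polynomial coefficients. Bell, Burris and Yeats \cite{BBY} treated these under a non-singularity hypothesis, and Wibmer \cite{wibmer} related the general case to Picard--Vessiot theory. If $\deg\phi\ge2$, the return sets are eventually periodic by a theorem of Ghioca and Xie \cite{GX}. Here again, all the terms are defined over a single finitely generated field.

\subsection*{Backward orbits}

In \eqref{eq:product} the points form a \emph{backward orbit}, which means that $\phi(x_n)=x_{n-1}$. Their degrees are unbounded, and no $p$-adic field contains them all. Xie \cite{xie} put forward a version of the dynamical Mordell--Lang conjecture for backward orbits, and proved it for lifts of Frobenius on projective space. For multiplication by $k$ on a semi-abelian variety and $d=0$, eventual periodicity follows from the Mordell--Lang theorem for division points \cite{laurent,mcquillan}. Neither result allows for the matrix $A$, and as far as we know the question has not been answered even for \eqref{eq:product}.

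Our main result (Theorem~\ref{thm:main}) is that \emph{all return sets are eventually periodic when $X$ is a semi-abelian variety and}
\[
 kx_n=x_{n-1}\qquad(n\ge1).
\]
There is no condition on the orbit. The matrix $A$ may have poles away from the orbit, and it need not be invertible. For instance, the Skolem--Mahler--Lech theorem holds for linear recurrences whose coefficients are rational functions of $\cos(\pi/2^n)$, $2^{1/2^n}$ and $\wp(t/2^n)$. The theorem also covers other monomial maps and rational maps of $\PP^1$, under hypotheses on the starting point.

We prove two companion results. Theorem~\ref{thm:nonlinear} replaces the matrices by a family of isomorphisms between arbitrary quasi-projective varieties, provided that the family is defined everywhere. Theorem~\ref{thm:lifting} concerns Mahler systems with $A(0)=1$. It states that, up to a constant matrix, the products \eqref{eq:product} satisfy infinitely often exactly those algebraic relations which hold for the power series $A(z)A(z^k)A(z^{k^2})\cdots$. This is a counterpart on the unit circle of the theorems of Nishioka \cite{nishioka}, Philippon \cite{philippon} and Adamczewski--Faverjon \cite{AF} on values inside the unit disc.

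The proofs use the growth of the degrees. A suitable Galois conjugate of $x_n$ is a translate of $x_n$ by a fixed torsion point; this device is familiar from work on the Manin--Mumford conjecture, in particular that of Boxall \cite{boxall}. Consequently, the linear relations which hold infinitely often form subspaces that are invariant under a Zariski dense group of translations. We show that such subspaces lie in finitely many projective spaces on which the shift $n\mapsto n+1$ acts linearly. This reduces the problem to the constant case.

Some restriction on $\phi$ or on the orbit is unavoidable. In the appendix we give a backward orbit of $(z,w)\mapsto(z^2,w^6)$ whose return set to the diagonal is not eventually periodic. We do not settle the case of an arbitrary backward orbit of a rational map of $\PP^1$, and our arguments are not effective.

\section{Background on recurrences}

We work over an algebraically closed field $C$ of characteristic zero. Varieties are reduced and quasi-projective, and are identified with their sets of $C$-points. We write $\NN=\{0,1,2,\dots\}$.

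\subsection{Fields of definition}

A \emph{field of definition} for a finite collection of varieties, maps and points is a finitely generated subfield $K\subset C$ over which they are all defined. The group $\Aut(C/K)$ surjects onto $\Gal(\overline K/K)$. If $K'\supset K$ is finitely generated, then $K'\cap\overline K$ is finite over $K$, so the image of $\Aut(C/K')$ in $\Gal(\overline K/K)$ is open.

\subsection{Orbits of a constant map}

Eventually periodic sets are closed under finite unions, finite intersections and finite modifications. A set $I$ is eventually periodic if, for some $e\ge1$, all the sets $\{a\in\NN:i+ea\in I\}$ are.

\begin{theorem}\label{thm:constant}
\begin{itemize}
\item[(a)] Let $S$ be an automorphism of a finite-dimensional $C$-vector space $E$, let $w\in E$ and let $E'\subset E$ be a subspace. Then $\{a\in\NN:S^aw\in E'\}$ is eventually periodic.
\item[(b)] Let $g$ be an automorphism of a variety, and let $W$ and $V$ be closed subsets. Then $\{a\in\NN:g^a(W)\subset V\}$ is eventually periodic.
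\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is the Skolem--Mahler--Lech theorem \cite{lech}. When $W$ is a point and $C=\CC$, part (b) is a case of the main theorem of \cite{BGT}. In general we may assume that $W$ is irreducible. We embed a field of definition $K$ in $\CC$ and apply that theorem to a complex point of $W$ which is generic over $K$.
\end{proof}

\subsection{Solutions along a backward orbit}\label{S:solutions}

Let $X$ be an irreducible variety with function field $L$, and let $\phi:X\to X$ be a finite surjective morphism. We also write $\phi$ for the endomorphism $f\mapsto f\circ\phi$ of $L$, and we apply it to matrices entry by entry.

\begin{definition}
A backward orbit $(x_n)$ of $\phi$ is \emph{generic} if each proper closed subset of $X$ contains $x_n$ for only finitely many $n$.
\end{definition}

Fix a generic backward orbit. Every element of $L^\times$ is then regular and non-zero at $x_n$ for $n\gg0$; we use this without further comment. A \emph{solution} of $A\in M_d(L)$ is a sequence of column vectors $v_n\in C^d$, defined for $n\gg0$, such that $v_n=A(x_n)v_{n-1}$. We put
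\[
 A_j=A\,\phi(A)\cdots\phi^{j-1}(A),\qquad\text{so that}\qquad v_n=A_j(x_n)v_{n-j}\quad(n\gg0).
\]
For a row vector $\ell\in L^d$, the set $Z(\ell)=\{n:\ell(x_n)v_n=0\}$ is well defined up to a finite set.

\begin{lemma}\label{lem:reduction}
Suppose that $Z(\ell)$ is eventually periodic for all $d$, all $A\in\GL_d(L)$, all solutions of $A$ and all $\ell$. Then every return set of every solution of a square matrix over $L$ is eventually periodic.
\end{lemma}

\begin{proof}
Over a dense affine open subset of $X$, a closed subset of $X\times\Aff^d$ is cut out by finitely many polynomials with coefficients in $L$. It is enough to treat one of them. The monomials of bounded degree in the coordinates of $v_n$ form a solution of a larger matrix. Hence we need only consider the sets $Z(\ell)$, for a matrix $A$ which may be singular.

The column spaces of the $A_j$ form a decreasing sequence, so they are equal to a fixed space for $j\ge j_0$. Let $P$ be a $d\times d'$ matrix whose columns are a basis of this space. Since $A_{j+1}=A\phi(A_j)$, we have $A\phi(P)=PA'$ with $A'\in\GL_{d'}(L)$. For $n\gg0$ the matrix $P(x_n)$ is injective, and $v_n=A_{j_0}(x_n)v_{n-j_0}$ lies in its image. Write $v_n=P(x_n)v_n'$. Then $(v_n')$ is a solution of $A'$, and $\ell(x_n)v_n=(\ell P)(x_n)v_n'$.
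\end{proof}

\section{Correspondences and stable subspaces}

We keep the notation of \S\ref{S:solutions}, and assume that $A\in\GL_d(L)$.

\subsection{The action of correspondences}

A \emph{correspondence of level $j$} is an irreducible closed subset $R\subset X\times X$ which surjects onto both factors and satisfies $\phi^j(x)=\phi^j(y)$ for all $(x,y)\in R$. It then also has level $j+1$. We write $L_R$ for its function field and $p_1,p_2:L\to L_R$ for the two pull-back maps. The image $R'=(\phi\times\phi)(R)$ is again a correspondence, and there is an embedding $\phi:L_{R'}\to L_R$ with $\phi p_i=p_i\phi$.

For a row vector $\ell\in L^d$, we define
\[
 \Phi\ell=\phi(\ell)A^{-1}\in L^d,\qquad T_R\ell=p_2(\ell A_j)\,p_1(A_j)^{-1}\in L_R^d.
\]
The second expression is independent of the chosen level $j$, because $p_1\phi^j=p_2\phi^j$. The maps $\Phi$ and $T_R$ are semi-linear with respect to $\phi$ and $p_2$ respectively, and they preserve linear independence. We have $\Phi^j\ell=\phi^j(\ell)A_j^{-1}$, and hence
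\begin{equation}\label{eq:shift}
 (\Phi^j\ell)(x_n)\,v_n=\ell(x_{n-j})\,v_{n-j}\qquad(n\gg0).
\end{equation}
Computing $T_R$ with $A_{j+1}=A\phi(A_j)$ gives
\begin{equation}\label{eq:commute}
 T_R(\Phi\ell)=\phi(T_{R'}\ell)\,p_1(A)^{-1}.
\end{equation}

\begin{definition}
A set $\cR$ of correspondences is \emph{admissible} if
\begin{itemize}
\item $R'\in\cR$ whenever $R\in\cR$;
\item every $f\in L$ such that $p_1f=p_2f$ for all $R\in\cR$ is constant.
\end{itemize}
Given such a set, an $L$-subspace $N\subset L^d$ is \emph{stable} if $T_RN$ is contained in the $L_R$-span of $p_1N$ for all $R\in\cR$.
\end{definition}

\subsection{Analysis of stable lines}

Fix an admissible set $\cR$. A \emph{weight} is an element $c=(c_R)$ of $\prod_{R\in\cR}L_R^\times$. It determines a $C$-vector space
\[
 E_c=\{\ell\in L^d:T_R\ell=c_R\,p_1\ell\text{ for all }R\in\cR\}.
\]
A non-zero vector spans a stable line if and only if it lies in some $E_c$. We call $c$ and $c'$ \emph{equivalent} if there is $f\in L^\times$ with $c'_R=c_R\,p_2f/p_1f$ for all $R$. In that case $E_{c'}=fE_c$.

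The next lemma is a variant of the usual independence argument of Picard--Vessiot theory.

\begin{lemma}\label{lem:independence}
If $c_1,\dots,c_t$ are pairwise inequivalent weights, then the natural map $\bigoplus_iL\otimes_CE_{c_i}\to L^d$ is injective.
\end{lemma}

\begin{proof}
Choose a $C$-basis of each $E_{c_i}$. If the lemma fails, there is a minimal relation $\ell_0=\sum_{h=1}^rf_h\ell_h$ among the members of these bases. Here $\ell_1,\dots,\ell_r$ are independent over $L$ and all $f_h$ are non-zero. Let $c(h)$ be the weight of $\ell_h$. We apply $T_R$ and compare the coefficients of the vectors $p_1\ell_h$, obtaining
\[
 c(0)_R\,p_1f_h=c(h)_R\,p_2f_h\qquad(R\in\cR).
\]
So $c(h)$ is equivalent to $c(0)$, and therefore equal to it. By admissibility, each $f_h$ is constant. This contradicts the $C$-linear independence of the basis of $E_{c(0)}$.
\end{proof}

\begin{proposition}\label{prop:lines}
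Let $w\in L^d$ span a stable line. There exist a finite-dimensional $C$-subspace $E\subset L^d$ containing $w$, an integer $e\ge1$, a function $f\in L^\times$ and an automorphism $S$ of $E$ such that
\[
 \Phi^eu=f\cdot Su\qquad\text{for all }u\in E.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:independence}, only finitely many classes of weights have $E_c\ne0$, and these spaces are finite-dimensional. Choose representatives $c_1,\dots,c_t$ with $w\in E_{c_1}$.

By \eqref{eq:commute}, the map $\Phi$ sends $E_c$ into $E_{c'}$, where $c'_R=\phi(c_{R'})$. So there are a map $\rho:\{1,\dots,t\}\to\{1,\dots,t\}$ and functions $f_i\in L^\times$ with $\Phi E_{c_i}\subset f_iE_{c_{\rho(i)}}$. Since $\Phi$ preserves independence over $L$, it sends a basis of $\bigoplus_iL\otimes_CE_{c_i}$ to a basis of the same space. Hence $\rho$ is a permutation. If $e$ is its order, then $\Phi^eE_{c_1}\subset fE_{c_1}$ for some $f\in L^\times$. The map $S=f^{-1}\Phi^e$ is an injective $C$-linear endomorphism of $E=E_{c_1}$, so it is an automorphism.
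\end{proof}

\subsection{Analysis of zero sets via stable subspaces}

We now fix a solution $(v_n)$ of $A$.

\begin{proposition}\label{prop:zeros}
If $\ell_1,\dots,\ell_r$ is a basis of a non-zero stable subspace, then $Z(\ell_1)\cap\dots\cap Z(\ell_r)$ is eventually periodic.
\end{proposition}

\begin{proof}
Put $w=\ell_1\wedge\dots\wedge\ell_r$, which we view as an alternating form on column vectors. Write $\iota(v)$ for contraction with $v$. For $n\gg0$ the forms $\ell_i(x_n)$ are independent, so they all vanish on $v_n$ if and only if $\iota(v_n)\,w(x_n)=0$.

The vector $w$ spans a stable line for the matrix $\bigwedge^rA$. Let $E$, $e$, $f$ and $S$ be given by Proposition~\ref{prop:lines} for this matrix. As $E$ is finite-dimensional, there is an $m$ such that, for all $n\ge m+e$ and all $u\in E$,
\[
 u(x_{n-e})=f(x_n)\cdot(Su)(x_n)\cdot{\textstyle\bigwedge^r}A_e(x_n),
\]
with $f(x_n)\neq0$, with $A_e(x_n)$ invertible and with $v_n=A_e(x_n)v_{n-e}$. It follows that
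\[
 \iota(v_n)\,(Su)(x_n)=0\iff\iota(v_{n-e})\,u(x_{n-e})=0.
\]
By induction, for $i\ge m$ and $a\ge0$ we have
\[
 \iota(v_{i+ea})\,w(x_{i+ea})=0\iff\iota(v_i)\,(S^{-a}w)(x_i)=0.
\]
For fixed $i$, the right-hand side says that $S^{-a}w$ belongs to a fixed subspace of $E$. We conclude by Theorem~\ref{thm:constant}(a).
\end{proof}

\begin{definition}
Let $\cU$ be a non-principal ultrafilter on $\NN$. The associated \emph{relation space} is $N_{\cU}=\{\ell\in L^d:Z(\ell)\in\cU\}$.
\end{definition}

This is an $L$-subspace of $L^d$, since the orbit is generic.

\begin{corollary}\label{cor:criterion}
Let $(x_n)$ be a generic backward orbit. Suppose that there is an admissible set $\cR$ for which all relation spaces, of all solutions of all invertible matrices, are stable. Then every return set of every solution of a square matrix over $L$ is eventually periodic.
\end{corollary}

\begin{proof}
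By Lemma~\ref{lem:reduction}, we may assume that $A$ is invertible and that the return set is $I=Z(\ell)$ with $\ell\ne0$. Let $\cU$ be a non-principal ultrafilter containing $I$, and let $I_{\cU}$ be the set of common zeros of a basis of $N_{\cU}$. Then $I_{\cU}\in\cU$, and $I_{\cU}$ is eventually periodic by Proposition~\ref{prop:zeros}. Since $\ell\in N_{\cU}$, we may assume that $I_{\cU}\subset I$ after removing a finite set.

It remains to see that finitely many of the $I_{\cU}$ cover all but a finite part of $I$. If not, there would be a non-principal ultrafilter $\cU_0$ containing $I$ and the complements of all the $I_{\cU}$. This is impossible, because $I_{\cU_0}\in\cU_0$.
\end{proof}

\section{Results on Galois conjugates}

\subsection{Conjugates which are translates}

Let $G$ be a semi-abelian variety, written additively. Let $\phi:G\to G$ be an isogeny and let $(x_n)$ be any backward orbit of $\phi$.

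\begin{definition}
We write $\Xi$ for the set of $\xi\in\bigcup_j\ker\phi^j$ with the following property: for every field of definition $K$ of $(G,\phi,x_0)$ and all $n\gg0$, there is $\sigma\in\Aut(C/K)$ such that $\sigma x_n=x_n+\xi$.
\end{definition}

Applying $\phi$ shows that $\phi\Xi\subset\Xi$. Composing automorphisms over a field of definition of $\xi$ and $\xi'$ shows that $\Xi$ is closed under addition. As it consists of torsion points, it is a subgroup.

\begin{proposition}\label{prop:translations}
If $\Xi$ is Zariski dense in $G$, then the orbit is generic and satisfies the hypothesis of Corollary~\ref{cor:criterion}.
\end{proposition}

\begin{proof}
Let $Z$ be minimal among the closed subsets for which $J=\{n:x_n\in Z\}$ is infinite. Take $\xi\in\Xi$. Working over a field of definition of $Z$, we find that $x_n+\xi\in Z$ for all large $n\in J$. By minimality $Z+\xi\subset Z$. Since $\Xi$ is dense, $Z=G$. So the orbit is generic.

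Let $\cR$ consist of the graphs $R=\{(x,x+\xi)\}$ with $\xi\in\Xi$. This set is admissible because $\Xi$ is dense and $\phi\Xi\subset\Xi$. We identify $L_R$ with $L$ by means of $p_1$. If $\phi^j\xi=0$, then
\[
 (T_R\ell)(x)=\ell(x+\xi)A_j(x+\xi)A_j(x)^{-1}.
\]
Let $(v_n)_{n\ge m}$ be a solution of $A$, let $\ell\in N_{\cU}$, and let $K$ be a field of definition of $G$, $\phi$, $x_0$, $A$, $\ell$ and $v_m$. For $n\gg0$, choose $\sigma\in\Aut(C/K)$ with $\sigma x_n=x_n+\xi$. Then $\sigma$ fixes $x_i$ for all $i\le n-j$, so it fixes $v_{n-j}$. Therefore
\[
 (T_R\ell)(x_n)\,v_n=\ell(\sigma x_n)A_j(\sigma x_n)\,v_{n-j}=\sigma\bigl(\ell(x_n)\,v_n\bigr),
\]
and $T_R\ell\in N_{\cU}$.
\end{proof}

\subsection{Multiplication by $k$}

We now take $\phi=[k]$ with $k\ge2$. We say that $(x_n)$ is \emph{degenerate} if its image in $G/H$ is finite for some semi-abelian subvariety $H\ne G$. For example, a backward orbit in $\Gm$ is degenerate only if it is periodic.

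\begin{proposition}\label{prop:dense}
If $(x_n)$ is non-degenerate, then $\Xi$ contains a divisible subgroup $\Xi_0$ which is Zariski dense in $G$.
\end{proposition}

\begin{proof}
Put $\ZZ_k=\prod_{p\mid k}\ZZ_p$ and $T=\varprojlim G[k^n]$. We write $t_n\in G[k^n]=T/k^nT$ for the components of $t\in T$. Let $K$ be a field of definition of $G$, of $x_2$ and of the points of $G[k^2]$. For $\sigma\in\Aut(C/K)$, put $c(\sigma)=(\sigma x_n-x_n)_n\in T$. Since $c$ is a cocycle, the formula
\[
 \tilde\sigma(t,a)=(\sigma t+a\,c(\sigma),\,a)
\]
defines a continuous representation of $\Gal(\overline K/K)$ on $T\oplus\ZZ_k$. It is trivial modulo $k^2$, so $\log\tilde\sigma$ is defined and is divisible by $k^2$. Define $\lambda(\sigma)\in T$ by $(\log\tilde\sigma)(0,1)=(\lambda(\sigma),0)$.

For every positive integer $b$ we have $\tilde\sigma^b\equiv1+b\log\tilde\sigma\pmod{b^2}$. Taking $b=k^{n-j}$ with $n\ge2j$ gives
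\[
 \sigma^{k^{n-j}}x_n=x_n+k^{n-j}\lambda(\sigma)_n=x_n+\lambda(\sigma)_j.
\]
If $K'\supset K$ is finitely generated, the image of $\Aut(C/K')$ in our representation is open in that of $\Aut(C/K)$. It therefore contains $\tilde\sigma^{k^{n-j}}$ for $n\gg0$. This shows that $\lambda(\sigma)_j\in\Xi$.

Let $\Xi_0$ be generated by all the $\lambda(\sigma)_j$. It consists of points killed by powers of $k$, and $k\Xi_0=\Xi_0$, so it is divisible. Its Zariski closure $H$ is thus a semi-abelian subvariety. Let $K'\supset K$ be a field of definition of $H$. For $\sigma\in\Aut(C/K')$, the operator $\log\tilde\sigma$ preserves the direct summand $(\varprojlim H[k^n])\oplus\ZZ_k$, and hence so does $\tilde\sigma$. This means that $\sigma x_n-x_n\in H$. So the images $y_n$ of the $x_n$ in $G/H$ are all defined over $K'$.

After enlarging $K'$, the group $G/H$ is an extension of an abelian variety $B$ by a split torus. Each of the groups $B(K')$ and $K'^\times$ is the direct sum of a finite group and a free abelian group; for $B(K')$ this is the Mordell--Weil--Lang--N\'eron theorem. In such a group, any backward orbit of $[k]$ lies in the finite part. Applying this first to $B(K')$ and then to the torus, we see that the $y_n$ have bounded order. They form a finite set, so $H=G$ by non-degeneracy.
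\end{proof}

\begin{lemma}\label{lem:degenerate}
If $(x_n)$ is degenerate, there are a semi-abelian subvariety $H\ne G$, an integer $e\ge1$ and points $\eta_0,\dots,\eta_{e-1}$ fixed by $[k^e]$ such that, for each $i$, the sequence $(x_{i+ea}-\eta_i)_{a\ge0}$ is a backward orbit of $[k^e]$ in $H$.
\end{lemma}

\begin{proof}
A backward orbit which takes finitely many values is periodic. So for suitable $H$ and $e$, the points $x_{i+ea}$ lie in the coset $x_i+H$, and $(k^e-1)x_i\in H$. As $H$ is divisible, this coset contains a point $\eta_i$ with $(k^e-1)\eta_i=0$.
\end{proof}

\subsection{Other isogenies of tori}

\begin{proposition}\label{prop:tori}
Let $\phi$ be an isogeny of $G=\Gm^s$, and suppose that the coordinates of $x_0$ are multiplicatively independent. Then $\Xi=\bigcup_j\ker\phi^j$.
\end{proposition}

\begin{proof}
Let $h=\deg\phi$ and let $\psi$ be the isogeny with $\phi\psi=\psi\phi=[h]$. Choose a backward orbit $(y_n)$ of $[h]$ with $y_0=x_0$, and let $K$ be a field of definition. For $p\mid h$, the coordinates of $x_0$ are $\ZZ_p$-independent in $H^1(K,\ZZ_p(1))$, because $K^\times$ is free modulo a finite group. They remain independent over $K(\mu_{h^\infty})$, because the restriction map has torsion kernel. By Kummer theory there is therefore an integer $b\ge1$ such that, for all $n$, every point of $bG[h^n]$ has the form $\sigma y_n-y_n$ with $\sigma$ trivial on $K(\mu_{h^\infty})$.

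Now $x_n-\psi^ny_n$ lies in $\ker\phi^n\subset G[h^n]$. So for these $\sigma$ we have $\sigma x_n-x_n=\psi^n(\sigma y_n-y_n)$. Since $\psi^nG[h^n]=\ker\phi^n$, every point of $b\ker\phi^n$ has the form $\sigma x_n-x_n$. Finally, $\bigcup_j\ker\phi^j$ is a direct summand of $G[h^\infty]$ by Fitting's decomposition, so it is divisible. Each of its points thus lies in $b\ker\phi^n$ for $n\gg0$.
\end{proof}

\subsection{Rational maps of the line}

Let $\phi:\PP^1\to\PP^1$ have degree $\delta\ge2$. Following Jones and Levy \cite{JL}, we call a non-periodic point $x_0$ \emph{eventually stable} if, for some field of definition $K$, the number of $\Aut(C/K)$-orbits on $\phi^{-n}(x_0)$ is bounded independently of $n$. The same then holds for every larger field of definition. By Eisenstein's criterion, examples include the points $x_0=p$ for monic $\phi\in\ZZ[z]$ with $\phi(0)=0$ and $\phi\equiv z^\delta\pmod p$.

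\begin{proposition}\label{prop:line}
Every backward orbit starting from an eventually stable point is generic and satisfies the hypothesis of Corollary~\ref{cor:criterion}.
\end{proposition}

\begin{proof}
The $x_n$ are distinct because $x_0$ is not periodic, so the orbit is generic. Let $\cR$ be the set of all correspondences. A function with $p_1f=p_2f$ for all $R$ is constant on the general fibre of $\phi^j$, which has $\delta^j$ points. As $j$ is arbitrary, such a function is constant. So $\cR$ is admissible.

Let $(v_n)_{n\ge m}$ be a solution of $A$, let $\ell\in N_{\cU}$, and let $K$ be a sufficiently large field of definition of $\phi$, $x_0$, $A$, $\ell$ and $v_m$. The number of orbits on $\phi^{-n}(x_0)$ is non-decreasing in $n$, so it is eventually constant. For $n\gg0$, the stabiliser of $x_{n-1}$ is then transitive on the $\delta$ points of $\phi^{-1}(x_{n-1})$. Hence $[K(x_n):K(x_{n-j})]=\delta^j$ for fixed $j$ and $n\gg0$.

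The powers $z^i$ with $0\le i<\delta^j$ are a basis of $K(z)$ over $\phi^jK(z)$. We may therefore write $\ell=\sum_iz^i\,\Phi^j\ell_i$ with $\ell_i\in K(z)^d$. By \eqref{eq:shift},
\[
 \ell(x_n)\,v_n=\sum_{0\le i<\delta^j}x_n^i\cdot\ell_i(x_{n-j})\,v_{n-j}.
\]
The coefficients $\ell_i(x_{n-j})v_{n-j}$ lie in $K(x_{n-j})$. So for large $n$ the sum vanishes only if they all do, and thus $\Phi^j\ell_i\in N_{\cU}$. If $R$ has level $j$, then $T_R(\Phi^j\ell_i)=p_1(\Phi^j\ell_i)$. Hence $T_R\ell$ lies in the span of $p_1N_{\cU}$.
\end{proof}

\section{Return sets and algebraic relations}

\subsection{Linear recurrences}

\begin{theorem}\label{thm:main}
Let $(x_n)_{n\ge0}$ be a backward orbit of $\phi:X\to X$, and assume one of the following.
\begin{itemize}
\item[(a)] $X$ is a semi-abelian variety and $\phi=[k]$ with $k\ge2$.
\item[(b)] $X=\Gm^s$, $\phi$ is an isogeny for which $\bigcup_j\ker\phi^j$ is Zariski dense, and the coordinates of $x_0$ are multiplicatively independent.
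\item[(c)] $X=\PP^1$, $\deg\phi\ge2$, and $x_0$ is eventually stable.
\end{itemize}
Let $A$ be a $d\times d$ matrix of rational functions on $X$ which are regular at $x_n$ for all $n\ge1$. Then, for all $v_0\in C^d$ and all closed $V\subset X\times\Aff^d$, the set
\[
 \{n\ge0:(x_n,\,A(x_n)\cdots A(x_1)v_0)\in V\}
\]
is eventually periodic.
\end{theorem}

\begin{proof}
We apply Corollary~\ref{cor:criterion}. Its hypothesis holds in case (c) by Proposition~\ref{prop:line}, and in case (b) by Propositions~\ref{prop:tori} and~\ref{prop:translations}. In case (a) it holds for non-degenerate orbits, by Propositions~\ref{prop:dense} and~\ref{prop:translations}. This includes the case $\dim X=0$.

For a degenerate orbit we use induction on $\dim X$. With the notation of Lemma~\ref{lem:degenerate}, fix $i$ and put $x'_a=x_{i+ea}-\eta_i$. The matrix $A'(x)=A_e(x+\eta_i)$ restricts to a matrix of rational functions on $H$, which is regular at $x_a'$ for $a\ge1$. We have $v_{i+ea}=A'(x'_a)v_{i+e(a-1)}$. By the induction hypothesis for $[k^e]$ on $H$, the set of $a$ with $(x_{i+ea},v_{i+ea})\in V$ is eventually periodic.
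\end{proof}

Recall from Allouche and Shallit \cite{AS} that $u:\NN^s\to\CC$ is \emph{$k$-regular} if it is a coordinate of a function $\mathbf u:\NN^s\to\CC^d$ such that
\[
 \mathbf u(km+i)=M_i\,\mathbf u(m)\qquad(m\in\NN^s,\ i\in\{0,\dots,k-1\}^s)
\]
for some constant matrices $M_i$. Every $k$-automatic sequence is $k$-regular.

\begin{corollary}
Let $u:\NN^s\to\CC$ be $k$-regular and let $a\in\ZZ_k^s$. The set of $n$ such that
\[
 \sum_{m\in\{0,\dots,k^n-1\}^s}u(m)\,e^{2\pi i\,a\cdot m/k^n}=0
\]
is eventually periodic.
\end{corollary}

\begin{proof}
Put $A(z)=\sum_iM_iz^i$, and let $S_n(z)=\sum_m\mathbf u(m)z^m$, with $m$ in the range above. Then $S_n(z)=A(z)S_{n-1}(z^k)$. We apply Theorem~\ref{thm:main}(a) to $x_n=(\zeta_n^{a_1},\dots,\zeta_n^{a_s})$ and $v_n=S_n(x_n)$.
\end{proof}

\subsection{Families of automorphisms}

Let $G$ be a semi-abelian variety and $k\ge2$. We consider a variety $\cY$ with morphisms $\pi:\cY\to G$ and $F:\cY\to\cY$ such that $\pi F=[k]\pi$ and such that
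\begin{equation}\label{eq:cartesian}
 (\pi,F):\cY\longrightarrow G\times_{[k],G}\cY
\end{equation}
is an isomorphism. In particular, $F$ is finite and \'etale. An example is $F(x,y)=(kx,f_x(y))$ on $G\times Y$, where $(x,y)\mapsto(x,f_x(y))$ is any automorphism of $G\times Y$.

\begin{theorem}\label{thm:nonlinear}
For every backward orbit $(b_n)$ of $F$ and every closed subset $V\subset\cY$, the set $\{n:b_n\in V\}$ is eventually periodic.
\end{theorem}

\begin{proof}
Put $x_n=\pi(b_n)$. If this orbit is degenerate, we restrict $F^e$ to the varieties $\pi^{-1}(\eta_i+H)$ given by Lemma~\ref{lem:degenerate} and use induction on $\dim G$. So we may assume that it is non-degenerate. Let $\Xi_0$ be as in Proposition~\ref{prop:dense}.

If $k^j\xi=0$, then \eqref{eq:cartesian} gives a unique automorphism $\tau_\xi$ of $\cY$ with $\pi\tau_\xi=\pi+\xi$ and $F^j\tau_\xi=F^j$. These maps define an action of $G[k^\infty]$, and $F\tau_\xi=\tau_{k\xi}F$. Let $K$ be a field of definition of $\cY$, $G$, $\pi$, $F$, $V$ and $b_0$. If $\sigma\in\Aut(C/K)$ satisfies $\sigma x_n=x_n+\xi$ and $n\ge j$, then $\sigma b_n=\tau_\xi b_n$, since both points have the same images under $\pi$ and $F^n$.

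The closed set $V'=\bigcap_{\xi\in\Xi_0}\tau_\xi^{-1}V$ is the intersection of finitely many of its terms. Let $Z_n$ be the closure of the $\Xi_0$-orbit of $b_n$. For $n\gg0$ we deduce that
\begin{equation}\label{eq:closure}
 b_n\in V\iff b_n\in V'\iff Z_n\subset V'.
\end{equation}

The divisible group $\Xi_0$ cannot permute the components of $Z_n$ non-trivially, so $Z_n$ is irreducible. It dominates $G$, and $F(Z_n)=Z_{n-1}$. Let $d_n$ be the number of irreducible components of the geometric generic fibre of $Z_n\to G$. The variety $F^{-1}(Z_{n-1})$ is the base change of $Z_{n-1}$ by $[k]$. Its components all dominate $G$, one of them is $Z_n$, and its geometric generic fibre has $d_{n-1}$ components. Hence $d_n\le d_{n-1}$, with equality only if $Z_n=F^{-1}(Z_{n-1})$. So there is an $m$ such that
\[
 Z_n=F^{-1}(Z_{n-1})\qquad(n>m).
\]

Torsion points of order prime to $k$ are dense in $G$, so one of them lies in $\pi(Z_m)$. It is periodic under $[k]$, say of period $e$. Fix $i\ge m$. There is a point $\eta$ of the same cycle over which $Z_i$ has a non-empty fibre $W$. The map $F^e$ induces an automorphism $g$ of $\pi^{-1}(\eta)$, and the fibre of $Z_{i+ea}$ over $\eta$ is $g^{-a}(W)$.

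This fibre has dimension at least $\dim Z_{i+ea}-\dim G$, and its translates under $\Xi_0$ lie over a dense subset of $G$. Their union is therefore dense in $Z_{i+ea}$. As $V'$ is stable under $\Xi_0$, we obtain
\[
 Z_{i+ea}\subset V'\iff g^{-a}(W)\subset V'.
\]
The result now follows from \eqref{eq:closure} and Theorem~\ref{thm:constant}(b).
\end{proof}

\subsection{Mahler functions}

Let $G=\Gm^s$ and $\phi(z)=z^k=(z_1^k,\dots,z_s^k)$. Let $A\in\GL_d(C(z))$ be regular at the origin, with $A(0)=1$. The product
\[
 Y(z)=A(z)A(z^k)A(z^{k^2})\cdots
\]
converges in $\GL_d(C[\![z]\!])$, and it satisfies the Mahler equation $Y=A\phi(Y)$.

\begin{theorem}\label{thm:lifting}
Let $(x_n)$ be a non-degenerate backward orbit such that $A$ is regular and invertible at $x_n$ for all $n\ge1$. Put $P_n=A(x_n)\cdots A(x_1)$. There exists $\gamma\in\GL_d(C)$ such that, for every regular function $Q$ on $G\times\GL_d$, the following are equivalent:
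\begin{itemize}
\item[(i)] $Q(x_n,P_n)=0$ for infinitely many $n$;
\item[(ii)] $Q(x_n,P_n)=0$ for all $n$;
\item[(iii)] $Q(z,Y(z)\gamma)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\hat L=C(\!(z_1)\!)\cdots(\!(z_s)\!)$. Let $\cT\subset G\times\GL_d$ be the Zariski closure of the $\hat L$-point $(z,Y)$; it is irreducible, with function field $L(Y)$. Let $U\subset G$ be the open set on which $A$ is regular and invertible, and define
\[
 F:U\times\GL_d\to G\times\GL_d,\qquad F(z,M)=(z^k,A(z)^{-1}M).
\]
Then $F(x_n,P_n)=(x_{n-1},P_{n-1})$ and $F(z,Y)=(z^k,\phi(Y))$. The latter identity shows that $F^{-1}(\cT)$ contains $\cT|_U$. On the other hand, $F^{-1}(\cT)$ is isomorphic to an open subset of the base change of $\cT$ by $\phi$. This base change is irreducible, because $\hat L$ is linearly disjoint from $L(z_1^{1/k},\dots,z_s^{1/k})$ over $L$. Comparing dimensions gives $F^{-1}(\cT)=\cT|_U$. The same equality holds for each right translate $\cT\gamma$.

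The orbit is generic and $\cT$ dominates $G$, so there are $m$ and $\gamma$ with $(x_m,P_m)\in\cT\gamma$. By the previous paragraph, $(x_n,P_n)\in\cT\gamma$ for all $n$. Thus (iii) implies (ii), which implies (i).

Assume (i). By Theorem~\ref{thm:main}(a), there is a residue class modulo some $e$ such that $Q(x_n,P_n)=0$ for all large $n$ in this class. Let $\fa\subset L[\GL_d]$ be the ideal of all functions with this property. It is a proper ideal, it contains the ideal of $\cT\gamma$, and it is stable under composition with $F^e$.

The functions $M\mapsto Q'(z,YM)$ with $Q'\in\fa$ span a proper ideal of $\hat L[\GL_d]$, and this ideal is stable under the action of $\phi^e$ on coefficients. The fixed field of $\phi^e$ in $\hat L$ is $C$, since $\phi^e$ multiplies valuations by $k^e$. By uniqueness of reduced echelon forms, the ideal is spanned by elements of $C[\GL_d]$. It therefore has a zero $\gamma'\in\GL_d(C)$, so $\fa$ vanishes on $\cT\gamma'$. It follows that $\cT\gamma'\subset\cT\gamma$, and these two irreducible varieties have the same dimension. Hence they are equal, and $Q$ vanishes on $\cT\gamma$, which is (iii).
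\end{proof}

In particular, every infinite set of points $(x_n,P_n)$ has the same Zariski closure. Its dimension is $s$ plus the transcendence degree of $C(z)(Y)$ over $C(z)$.

\appendix
\section{A return set which is not eventually periodic}

We show that the isogeny $[k]$ in Theorem~\ref{thm:main}(a) cannot be replaced by an arbitrary one, and that the hypothesis on $x_0$ in Theorem~\ref{thm:main}(b) cannot be omitted. No matrix is needed for this. Thus the dynamical Mordell--Lang statement for backward orbits does not hold for all finite endomorphisms.

\begin{proposition}
The isogeny $\phi(z,w)=(z^2,w^6)$ of $\Gm^2$ has a backward orbit whose return set to the diagonal is infinite and contains no infinite arithmetic progression.
\end{proposition}

\begin{proof}
Define $n_1=3$ and $n_{i+1}=n_i+2^{n_i}$. Let $\nu\in\ZZ_2$ be the limit of this sequence, so that $\nu\equiv n_i\pmod{2^{n_i}}$ for all $i$. With $\zeta_n=e^{2\pi i/2^n}$, put
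\[
 x_n=\bigl(\zeta_n,\ \zeta_n^{\,3^{\nu-n}}\bigr),
\]
where $3^{\nu-n}$ is computed in $\ZZ_2^\times$. Then $\phi(x_n)=x_{n-1}$. For $n\ge3$, the order of $3$ modulo $2^n$ is $2^{n-2}$. So $x_n$ lies on the diagonal if and only if
\[
 n\equiv\nu\pmod{2^{n-2}}.
\]
All the $n_i$ satisfy this congruence. If $3\le n<n'$ both satisfy it, then $2^{n-2}$ divides $n'-n$, so the gaps between consecutive solutions tend to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} B.~Adamczewski and C.~Faverjon, \emph{M\'ethode de Mahler: relations lin\'eaires, transcendance et applications aux nombres automatiques}, Proc. London Math. Soc. \textbf{115} (2017), 55--90.

\bibitem{AS} J.-P. Allouche and J.~Shallit, \emph{The ring of $k$-regular sequences}, Theoret. Comput. Sci. \textbf{98} (1992), 163--197.

\bibitem{bell} J.~P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. \textbf{73} (2006), 367--379.

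\bibitem{BBY} J.~P. Bell, S.~N. Burris and K.~Yeats, \emph{On the set of zero coefficients of a function satisfying a linear differential equation}, Math. Proc. Cambridge Philos. Soc. \textbf{153} (2012), 235--247.

\bibitem{BGT} J.~P. Bell, D.~Ghioca and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{boxall} J.~Boxall, \emph{Sous-vari\'et\'es alg\'ebriques de vari\'et\'es semi-ab\'eliennes sur un corps fini}, Number theory (Paris, 1992--1993), London Math. Soc. Lecture Note Ser. 215, Cambridge Univ. Press, 1995, 69--80.

\bibitem{GX} D.~Ghioca and J.~Xie, \emph{The dynamical Mordell--Lang conjecture for skew-linear self-maps}, with an appendix by M.~Wibmer, Int. Math. Res. Not. (2020), 7433--7453.

\bibitem{JL} R.~Jones and A.~Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory \textbf{13} (2017), 2299--2318.

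\bibitem{laurent} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{mcquillan} M.~McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem{nishioka} Ku.~Nishioka, \emph{New approach in Mahler's method}, J. Reine Angew. Math. \textbf{407} (1990), 202--219.

\bibitem{philippon} P.~Philippon, \emph{Groupes de Galois et nombres automatiques}, J. London Math. Soc. \textbf{92} (2015), 596--614.

\bibitem{wibmer} M.~Wibmer, \emph{Skolem--Mahler--Lech type theorems and Picard--Vessiot theory}, J. Eur. Math. Soc. \textbf{17} (2015), 523--533.

\bibitem{xie} J.~Xie, \emph{Algebraic dynamics of the lifts of Frobenius}, Algebra Number Theory \textbf{12} (2018), 1715--1748.

\end{thebibliography}

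\end{document}
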